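# A short proof of NEXP-hardness for multi-agent justification logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achilleos proved that satisfiability for a four-agent justification logic $J_H$ is NEXP-hard, for every axiomatically appropriate and schematic constant specification. His reduction builds justification terms that evaluate a first-order formula. We give a short proof of the same theorem in which the terms only compare two bit strings. The same elementary tools give his $\Sigma_2^p$-hardness theorem for the whole family of logics.

## 1. Introduction

Achilleos [2] introduced a family of justification logics with interacting agents, recalled in Section 2. The main theorem of [1] concerns one member of the family, $J_H$.

**Theorem 1** (Achilleos [1]). *For every axiomatically appropriate and schematic constant specification, $J_H$-satisfiability is NEXP-hard.*

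The second result of [1] applies to all members.

**Theorem 2** (Achilleos [1]). *For every logic in the family and every axiomatically appropriate and schematic constant specification, satisfiability is $\Sigma_2^p$-hard.*

Earlier, Milnikel [8] had proved $\Sigma_2^p$-hardness for J4. Under the extra assumption that each constant justifies at most one axiom scheme, he had proved it for LP, and Buss and Kuznets [4] for all six standard single-agent logics.

The only proof of Theorem 1 that I know is the one in [1]. It first reduces Bernays–Schönfinkel satisfiability to its two-element case. It then writes a first-order structure along an exponentially long path and evaluates the input formula at the end of the path, inside a justification term. This takes seven recursively defined families of terms, justified truth tables for all subformulas, and a correctness proof for the evaluator.

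**What is new.** We remove the evaluator. Each world guesses one assignment for a dependency quantified Boolean formula and satisfies its matrix as an ordinary propositional formula. The only condition linking the guesses is that no two give different values to the same function at the same argument. One instance of the Application axiom detects a violation. The reduction uses two fixed terms and one recursion on terms, and its terms do not depend on the matrix.

We keep from [1] the roles of the agents. Agents 3 and 4 run a counter, agent 1 makes local records, and agent 2 carries these records forward and combines them using a constant for Application.

The whole proof of Theorem 1 is in Sections 3 and 4. Its only external ingredient is the NEXP-hardness of dependency quantified Boolean formulas [9], which takes the place of the Bernays–Schönfinkel problem. All reductions are polynomial-time many-one.

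The remaining sections are not needed for Theorem 1. Section 5 proves Theorem 2. Appendix A proves that $J_H$-satisfiability is in NEXP, hence NEXP-complete, when the constant specification is also decidable in polynomial time. In [1, 2] this upper bound is deduced from a small-model property stated for the whole family. We prove it directly because that property fails for another member of the family (Appendix B).

## 2. The logics

We follow [1, 2]. *Terms* are built from variables and constants by $s\cdot t$, $s+t$ and $!t$. *Formulas* are built from atoms and $\bot$ by the Boolean connectives and by forming *assertions* $t{:}_iA$, where $i$ is an agent. We call $t{:}_iA$ an *$i$-assertion*. Products and conjunctions associate to the left.

A logic in the family has finitely many agents $1,2,\dots$. Some agents are declared *consistent* or *factive*, and some pairs of agents are declared *conversion pairs* or *verification pairs*. The axioms are a finite complete set of tautology schemes together with:

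- Application: $s{:}_i(A\to B)\to(t{:}_iA\to(s\cdot t){:}_iB)$.
- Sum: $s{:}_iA\to(s+t){:}_iA$ and $t{:}_iA\to(s+t){:}_iA$.
- Conversion: $t{:}_iA\to t{:}_jA$, for conversion pairs $(i,j)$.
- Verification: $t{:}_iA\to{!t}{:}_j\,t{:}_iA$, for verification pairs $(i,j)$.
- $t{:}_i\bot\to\bot$ for consistent $i$, and $t{:}_iA\to A$ for factive $i$.

A *constant specification* $CS$ is a set of assertions $c{:}_iA$ with $c$ a constant and $A$ an axiom. We assume throughout that it is:

- *axiomatically appropriate*: for each agent, each axiom is justified by some constant;
- *schematic*: the axioms that a given constant justifies for a given agent are all the instances of some set of axiom schemes.

Let $AN$ be the least superset of $CS$ that contains $!t{:}_j\,t{:}_iA$, for all $j$, whenever it contains $t{:}_iA$. The theorems of the logic follow from the axioms and $AN$ by modus ponens.

A set of assertions is *closed* if it contains $AN$ and is closed under Application, Sum, Conversion and Verification, read as rules. Write $\mathrm{cl}(H)$ for the least closed set containing $H$.

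A *model* (in the style of Fitting [5]) consists of a nonempty set of worlds, a relation $R_i$ for each agent, and, at each world $w$, a valuation of the atoms and a closed set $E(w)$ of *evidence*. It must satisfy these conditions:

- $R_i$ is serial if $i$ is consistent, and reflexive if $i$ is factive.
- $R_j\subseteq R_i$ for each conversion pair $(i,j)$.
- If $(i,j)$ is a verification pair and $wR_jw'$, then every $R_i$-successor of $w'$ is an $R_i$-successor of $w$, and every $i$-assertion in $E(w)$ is in $E(w')$.

The connectives are classical. The assertion $t{:}_iA$ is true at $w$ if and only if it belongs to $E(w)$ and $A$ is true at all $R_i$-successors of $w$. A formula is *satisfiable* if it is true at a world of some model. It follows directly from these conditions that the axioms and the members of $AN$ are true everywhere. In particular, **the assertions true at a world form a closed set.**

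The logic $J_H$ has agents $1,2,3,4$. Agents 3 and 4 are consistent, and none is factive. The only conversion pair is $(4,3)$, so $R_3\subseteq R_4$. The verification pairs are $(1,2)$, $(2,3)$ and $(4,4)$. The pair $(4,4)$ makes $R_4$ transitive. The pair $(2,3)$ gives **persistence: a true 2-assertion stays true along $R_3$.**

## 3. Two standard lemmas

These hold for every logic in the family. The first is a form of Artemov's internalization [3].

**Lemma 3.** *For any finite list of tautology schemes there is a variable-free term $d$ such that every closed set contains $d{:}_1A$ for every instance $A$ of these schemes.*

*Proof.* Take a propositional Hilbert proof of each scheme. Replace each axiom by a constant that justifies its scheme for agent 1, and each use of modus ponens by a product. Let $d$ be the sum of the resulting terms. ∎

Fix such a $d$ for the two schemes
$$A\to(B\to A\wedge B),\qquad (A\to A')\to\big((B\to B')\to(A\wedge B\to A'\wedge B')\big).$$
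Define
$$\langle t_1\rangle=t_1,\qquad \langle t_1,\dots,t_{k+1}\rangle=d\cdot\langle t_1,\dots,t_k\rangle\cdot t_{k+1}.$$
By induction on $k$, every closed set is closed under the rules
$$
\frac{t_j{:}_1A_j\quad(1\le j\le k)}{\langle t_1,\dots,t_k\rangle{:}_1\bigwedge_jA_j}
\qquad\qquad
\frac{t_j{:}_1(A_j\to B_j)\quad(1\le j\le k)}{\langle t_1,\dots,t_k\rangle{:}_1\big(\bigwedge_jA_j\to\bigwedge_jB_j\big)}.
\tag{1}
$$

The second lemma limits what a term can justify; similar observations are used in [1]. Let $A^\circ$ be the propositional formula obtained from $A$ by erasing every prefix $t{:}_i$.

**Lemma 4.** *Let $H$ be a set of assertions $x{:}_1B$ with $x$ a variable and $B$ propositional, and let $t{:}_iA\in\mathrm{cl}(H)$. For each occurrence of a variable $x$ in $t$, one can select at most one $B$ with $x{:}_1B\in H$, so that the selected formulas together tautologically imply $A^\circ$.*

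*Proof.* Use induction on the derivation. For a member of $H$, select its own formula. For a member of $AN$, the formula $A^\circ$ is a tautology, since every axiom erases to one. For Application, join the two selections. Sum, Conversion and Verification do not change $A^\circ$, so keep the selection. ∎

## 4. Proof of Theorem 1

### The source problem

A *dependency quantified Boolean formula* (DQBF) consists of disjoint finite sets of atoms $P=\{p_1,\dots,p_n\}$ and $Y$, a set $D_y\subseteq P$ for each $y\in Y$, and a propositional formula $\psi$ over $P\cup Y$. It is *true* if there are functions $f_y:\{0,1\}^{D_y}\to\{0,1\}$ such that every assignment to $P$ satisfies $\psi$ when each $y$ is given the value prescribed by $f_y$. Deciding whether a DQBF is true is NEXP-complete (Peterson, Reif and Azhar [9]).

Say that two assignments to $P\cup Y$ *clash at $y$* if they agree on $D_y$ and differ on $y$. The DQBF is true exactly when there is a set $S$ of assignments to $P\cup Y$ such that:

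- **(i)** every member of $S$ satisfies $\psi$;
- **(ii)** every assignment to $P$ extends to a member of $S$;
- **(iii)** no two members of $S$ clash.

Let $a[v]$ be the literal, $v$ or $\neg v$, that is true under the assignment $a$. For a literal $\ell$, let $\ell^*$ be $\ell$ if its atom is in $P$, and the opposite literal if its atom is in $Y$. Put $I_y=D_y\cup\{y\}$, listed in a fixed order. Then
$$a\text{ and }b\text{ clash at }y\iff a[v]^*=b[v]\text{ for all }v\in I_y.\tag{2}$$

### The formula

Fix a constant $c$ that justifies, for agent 2, the Application scheme of agent 1. Take a variable $r$ and, for each $v\in P\cup Y$, new variables $x_v,z_v$ and a new atom $q_v$. Put
$$s_y=\langle z_v\rangle_{v\in I_y},\qquad t_y=\langle x_v\rangle_{v\in I_y},\qquad Q_y=\bigwedge_{v\in I_y}q_v.$$
Read $p_1,\dots,p_n$ as a binary number, least significant bit first. Bit $i$ of its successor modulo $2^n$ is $\nu_i=p_i\oplus\bigwedge_{j<i}p_j$, where $\oplus$ abbreviates exclusive or. Define
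$$
\begin{aligned}
\mathit{Count}&=\bigwedge_{i=1}^n\big((\nu_i\to r{:}_3p_i)\wedge(\neg\nu_i\to r{:}_3\neg p_i)\big),\\
\mathit{Record}&=\bigwedge_{v\in P\cup Y}\ \bigwedge_{\ell\in\{v,\neg v\}}\Big(\ell\to\big(x_v{:}_1\ell\ \wedge\ z_v{:}_1(\ell^*\to q_v)\big)\Big),\\
\mathit{Clash}_y&=(c\cdot{!s_y}\cdot{!t_y}){:}_2\ (s_y\cdot t_y){:}_1Q_y,\\[4pt]
\Phi&=r{:}_4\Big(\psi\wedge\mathit{Count}\wedge\mathit{Record}\wedge\bigwedge_{y\in Y}\neg\mathit{Clash}_y\Big).
\end{aligned}
$$
The terms $c$ and $d$ do not depend on the input, so $\Phi$ is computable in polynomial time.

### If $\Phi$ is satisfiable, the DQBF is true

Let $\Phi$ be true at $w$. By seriality there is a path $w\,R_3\,w_0\,R_3\,w_1\,R_3\cdots$. Every $w_k$ is an $R_4$-successor of $w$, so the conjunction inside $\Phi$ holds at every $w_k$. Let $S$ be the set of assignments to $P\cup Y$ at these worlds. Then $\psi$ gives (i) and $\mathit{Count}$ gives (ii).

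For (iii), suppose that the assignments $a$ at $w_k$ and $b$ at $w_l$ clash at $y$. By (2), the conjunctions $\bigwedge_{v\in I_y}a[v]^*$ and $\bigwedge_{v\in I_y}b[v]$ are the same formula $B$. By $\mathit{Record}$ and (1),
$$w_k\models s_y{:}_1(B\to Q_y),\qquad w_l\models t_y{:}_1B.$$
By Verification and persistence, both
$${!s_y}{:}_2\,s_y{:}_1(B\to Q_y)\qquad\text{and}\qquad{!t_y}{:}_2\,t_y{:}_1B$$
hold at $w_{\max(k,l)}$. By the choice of $c$, so does
$$c{:}_2\Big(s_y{:}_1(B\to Q_y)\to\big(t_y{:}_1B\to(s_y\cdot t_y){:}_1Q_y\big)\Big).$$
Two uses of Application give $\mathit{Clash}_y$ at that world, a contradiction.

### If the DQBF is true, $\Phi$ is satisfiable

Let $S$ satisfy (i)–(iii). Each assignment to $P$ has exactly one extension in $S$. Take $S$ as the set of worlds, each world being its own valuation, with all other atoms false. Let $R_1=R_2=\emptyset$, let $R_3$ add 1 modulo $2^n$ to the number given by $P$, and let $R_4=S\times S$.

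For $a\in S$, put
$$H_a=\{\,x_v{:}_1a[v],\ \ z_v{:}_1(a[v]^*\to q_v)\ \mid\ v\in P\cup Y\,\}.$$
Let $E_2$ be generated under Application and Sum by the 2-assertions in $AN$ and all $!t{:}_2\,t{:}_1A$ with $t{:}_1A\in\bigcup_{a\in S}\mathrm{cl}(H_a)$. Let $E(a)$ consist of the 1-assertions in $\mathrm{cl}(H_a)$, the set $E_2$, and all 3- and 4-assertions.

Each $E(a)$ is closed. Only the evidence of agent 1 varies between worlds, and this is allowed because $R_2$ is empty. So we have a model of $J_H$. By construction, $\psi$, $\mathit{Count}$ and $\mathit{Record}$ hold everywhere. It remains to show that $\mathit{Clash}_y\notin E_2$.

Suppose otherwise, and drop the subscript from $s_y,t_y,Q_y$. In $E_2$, an assertion whose term is a product can only come from Application. The terms $!s$ and $!t$ contain variables, so their assertions do not come from $AN$. Hence there are $a,b\in S$ and formulas $A,B$ with
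$$s{:}_1A\in\mathrm{cl}(H_a),\qquad t{:}_1B\in\mathrm{cl}(H_b),$$
such that $c$ justifies
$$s{:}_1A\to\big(t{:}_1B\to(s\cdot t){:}_1Q\big).$$
This formula is therefore an axiom. It is not an instance of a tautology, because the last of its three assertions differs from the other two. Among the remaining axioms of $J_H$, only Application has an implication as its consequent. Thus $A$ is $B\to Q$.

Extend the assignment $b$ by making $q_v$ true exactly when $a[v]^*=b[v]$. This valuation satisfies every formula $b[v]$ and every formula $a[v]^*\to q_v$. The variables of $t$ are among the $x_v$, and those of $s$ are among the $z_v$. By Lemma 4, applied to $H_b$ and to $H_a$, the valuation satisfies $B^\circ$ and $B^\circ\to Q$. So it satisfies $Q$. By (2), $a$ and $b$ clash at $y$, contrary to (iii).

Thus $\Phi$ holds at every world, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

The following problem is $\Sigma_2^p$-complete [10]. Given a CNF $\chi$ with $m\ge1$ nonempty clauses over disjoint sets of atoms $P$ and $U$, is there an assignment to $P$ with no extension satisfying $\chi$? We encode the quantifiers as in [8, 1]. Take a new atom $q_\ell$ for each literal $\ell$, and let $\hat\chi$ result from $\chi$ by replacing each literal by its atom.

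By Lemma 3, fix a term $h$ for the schemes
$$
\begin{gathered}
A\to A,\qquad (A\to B)\to((A\to C)\to(A\to B\wedge C)),\\
(A\to B)\to(A\wedge C\to B),\qquad (A\to B)\to(C\wedge A\to B),\\
(A\to B)\to(A\to B\vee C),\qquad (A\to B)\to(A\to C\vee B).
\end{gathered}
$$
Put $h_0=h$ and $h_{k+1}=h\cdot h_k$, and let $N$ be the input length. Suppose that a conjunction $G$ and a disjunction $C$, each of at most $N$ atoms, share an atom $q$. Then every closed set contains $h_{2N}{:}_1(G\to C)$: start from $q\to q$, add conjuncts and disjuncts, and use $A\to A$ for any remaining steps.

Put $e_1=h_{2N}$ and $e_{j+1}=h\cdot e_j\cdot h_{2N}$. Joining the clauses one at a time shows that every closed set contains
$$e_m{:}_1\Big(\bigwedge_{v\in P\cup U}q_{b[v]}\to\hat\chi\Big)\qquad\text{whenever }b\models\chi.\tag{3}$$
Let $t=e_m\cdot\langle x_v\rangle_{v\in P\cup U}$. This term has polynomial size and contains each $x_v$ once. The reduction outputs
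$$\bigwedge_{v\in P}(x_v{:}_1q_v\vee x_v{:}_1q_{\neg v})\ \wedge\ \bigwedge_{v\in U}(x_v{:}_1q_v\wedge x_v{:}_1q_{\neg v})\ \wedge\ \neg\,t{:}_1\hat\chi.$$

Suppose this holds at a world. Choose an assignment $a$ to $P$ such that each $x_v{:}_1q_{a[v]}$ is true there. By (1) and (3), an extension of $a$ satisfying $\chi$ would make $t{:}_1\hat\chi$ true. So there is no such extension.

Conversely, suppose $a$ has no such extension. Let $H$ consist of $x_v{:}_1q_{a[v]}$ for $v\in P$, and both $x_v{:}_1q_v$ and $x_v{:}_1q_{\neg v}$ for $v\in U$. Take one world, with all relations reflexive, all atoms true, and evidence $\mathrm{cl}(H)$. This is a model, and it satisfies $H$.

If $t{:}_1\hat\chi\in\mathrm{cl}(H)$, then Lemma 4 selects at most one atom for each $v$. So for some extension $b$ of $a$, the atoms $q_{b[v]}$ together imply $\hat\chi$. Then $b\models\chi$, a contradiction. Hence the model satisfies the output formula. ∎

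## Appendix A. The matching upper bound

**Proposition 5.** *If $CS$ is also decidable in polynomial time, then $J_H$-satisfiability is in NEXP, and hence NEXP-complete.*

*Proof.* Let $\Sigma$ be the set of subformulas of the input $\varphi$. A *type* is a subset of $\Sigma$ that obeys the Boolean truth tables. When applying $\mathrm{cl}$, we ignore formulas that are not assertions.

For an infinite sequence of types $T_0,T_1,\dots$, let $K_k$ be the set of 2-assertions in $\bigcup_{j\le k}\mathrm{cl}(T_j)$, and let $C_k=\mathrm{cl}(T_k\cup K_k)$. Call the sequence *good* if $\varphi\in T_0$ and, for all $k$:

- **(a)** if $t{:}_3A\in T_k$, then $A\in T_{k+1}$;
- **(b)** if $t{:}_4A\in T_k$, then both $A$ and $t{:}_4A$ are in $T_{k+1}$;
- **(c)** $C_k\cap\Sigma\subseteq T_k$.

*A good sequence exists exactly when $\varphi$ is satisfiable.* If $\varphi$ is true at $w_0$, take the types along a path $w_0R_3w_1R_3\cdots$. Conditions (a) and (b) are immediate. By persistence, all of $C_k$ is true at $w_k$, which gives (c).

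Conversely, given a good sequence, take the worlds to be $\mathbb N$. Let $R_1=R_2=\emptyset$, let $R_3$ be the successor relation, and let $R_4$ be $<$. Put $E(k)=C_k$ and read the atoms from $T_k$. The rules produce 1-assertions only from 1-assertions, and 4-assertions only from 4-assertions. So the 4-assertions of $C_k$ increase with $k$, by (b). The 2-assertions of $C_k$ are generated from $K_k$ by Application and Sum, so they increase too. Thus we have a model. Induction on $A\in\Sigma$, using (a)–(c), shows that $k\models A$ if and only if $A\in T_k$.

*A good sequence can be taken ultimately periodic.* Condition (c) depends only on $T_k$ and the set of earlier types, and it survives when that set shrinks. Go past a point by which all types of the sequence have appeared, and choose $k<l\le k+2^{|\Sigma|}$ there with $T_k=T_l$. Repeat $T_k,\dots,T_{l-1}$ forever, and shorten $T_0,\dots,T_k$ by cutting out cycles. The result is good, with prefix and period of length at most $2^{|\Sigma|}$. Guess it. It suffices to check the conditions on the prefix and two periods.

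*Condition (c) can be checked in exponential time.* We use the unification method of [7, 6]. A derivation of $t{:}_iA\in C_k$ is a tree with $O(|t|)$ nodes. Indeed, each rule other than Conversion builds a term from its immediate subterms, and Conversion cannot occur twice in succession.

Label each node with its subterm, agent and rule, and with the closure in which it is derived: $C_k$ or some $\mathrm{cl}(T_j)$ with $j\le k$. Label each leaf either with a member of the relevant type or with a pattern for $AN$, given by a list of agents and a scheme that the constant justifies. These schemes are found by testing a generic instance of each for membership in $CS$.

For $t{:}_iA\in\Sigma$ there are $2^{\mathrm{poly}(|\varphi|)}$ labelled trees. Whether a given tree can be filled in with formulas to derive $t{:}_iA$ is a first-order unification problem of polynomial size, decidable in polynomial time. So we can try them all. ∎

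## Appendix B. The general small-model bound fails

Proposition 1 of [1], also stated in [2], asserts for every logic in the family that a satisfiable $\varphi$ has a model with at most $2^{|\varphi|}$ worlds. The formulas of Section 4 give a counterexample. It does not affect Theorems 1 and 2, or Proposition 5.

Add to $J_H$ a copy of agent 3: a consistent agent 5, with conversion pair $(4,5)$ and verification pair $(2,5)$.

**Proposition 6.** *In this logic there are satisfiable formulas with $O(n^2)$ symbols whose models all have at least $2^{2^n-1}$ worlds.*

*Proof.* Take $Y=\{y\}$, $D_y=P$ and a new atom $f$. Let $\mathit{Count}'$ be $\mathit{Count}$ with agent 5 in place of agent 3. Let $\theta$ be the conjunction of $\mathit{Count}$, $\mathit{Count}'$, $\mathit{Record}$, $\neg\mathit{Clash}_y$ and
$$\Big(f\wedge\neg\bigwedge_ip_i\Big)\to\big(r{:}_3(f\wedge y)\wedge r{:}_5(f\wedge\neg y)\big).$$
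The formula is $f\wedge\bigwedge_i\neg p_i\wedge\theta\wedge r{:}_4\theta$.

For a model, take the finite words over $\{3,5\}$. Let $R_3$ and $R_5$ append the corresponding letter, let $R_4$ be the proper-prefix relation, and let $R_1=R_2=\emptyset$. At a word $w$:

- the counter is $j=|w|\bmod2^n$;
- $f$ is true exactly when $|w|<2^n$;
- $y$ is true exactly when $j>0$ and the $j$th letter of $w$ is 3.

Define the evidence as in Section 4, adding all 5-assertions, but generate $E_2$ at $w$ only from the assignments at prefixes of $w$, including $w$. No two of these clash, so the argument of Section 4 refutes $\mathit{Clash}_y$ everywhere. The formula holds at the empty word.

Now take any world satisfying the formula, in any model. For each $\sigma\in\{3,5\}^{2^n-1}$, follow the relations named by $\sigma$ to a world $w_\sigma$. On this path, $y$ is true at counter value $j\ge1$ exactly when $\sigma_j=3$. Continue from $w_\sigma$ for $2^n$ steps along $R_3$. As in Section 4, no two assignments on the whole path clash, so every such continuation repeats these values of $y$. Hence $w_\sigma$ determines $\sigma$, and the worlds $w_\sigma$ are distinct. ∎
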